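# A short proof of the convergence theorem for sum-of-squares hierarchies in imperfect-recall games

Claude

*Autonomous unpublished manuscript*

## Abstract

Zheng, Sim and Varvitsiotis proved a three-part convergence theorem for Moment-SOS hierarchies in single-player games with imperfect recall. Their proof quotes Putinar's Positivstellensatz, generic finiteness of KKT points, finite convergence on finite varieties, and the flat extension theorem. We give a short proof that quotes none of these and uses only textbook algebra. Each part rests on one polynomial identity. The argument includes a shorter proof of Putinar's theorem itself. It needs no genericity, and in the non-absentminded case it gives the optimal level $\ell$ in place of $\ell+1$. A final section applies the same lemmas to several players.

## 1. The theorem

Consider a single-player game with $\ell\ge1$ information sets. Let $x_{ja}$ be the probability of action $a$ at information set $j$. The variables with a given $j$ form a *block*. Put
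$$A=\mathbb R[x],\qquad h_j=\sum_a x_{ja}-1,\qquad S=\{x:\ x_{ja}\ge0,\ h_j=0\ \text{ for all } j,a\}.$$

The utility $u\in A$ is the sum, over all plays, of the payoff times the product of the probabilities along the play. Let $u^*=\max_S u$. The game is *non-absentminded* if no play visits an information set twice. In that case every monomial of $u$ has degree at most one in each block.

Take any finite system of polynomial constraints $g_i\ge0$, $e_k=0$. Let $K$ be its real solution set and $I$ the ideal generated by the $e_k$. Let $Q_d$ be the set of polynomials
$$\sigma_0+\sum_i\sigma_ig_i+\sum_kp_ke_k,$$
where the $\sigma_i$ are sums of squares, $p_k\in A$, and every term has degree at most $2d$. Put $Q=\bigcup_dQ_d$. For $f\in A$ of degree at most $2d$, the relaxations of order $d$ are
$$\operatorname{sos}_d(f)=\inf\{t:\ t-f\in Q_d\},\qquad \operatorname{mom}_d(f)=\sup\{L(f):\ L(1)=1,\ L\ge0\text{ on }Q_d\}.$$
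Here $L$ ranges over linear functionals on the polynomials of degree at most $2d$. Both values are nonincreasing in $d$. Evaluation at a point of $K$ is an admissible $L$, so
$$\sup_K f\ \le\ \operatorname{mom}_d(f)\ \le\ \operatorname{sos}_d(f).\tag{1}$$

Three systems are used in [ZSV].

* The **plain** system is $x_{ja}\ge0$, $h_j=0$.
* The **KKT** system adds $\lambda_{ja}\ge0$ and $x_{ja}\lambda_{ja}=0$, where
$$w_j=\sum_a x_{ja}\,\partial_{ja}u,\qquad \lambda_{ja}=w_j-\partial_{ja}u .$$
* The **vertex** system is $h_j=0$, $x_{ja}^2-x_{ja}=0$.

**Theorem A.** *For every single-player game:*

*(i) For the plain system, $\operatorname{sos}_d(u)$ and $\operatorname{mom}_d(u)$ tend to $u^*$.*

*(ii) For the KKT system, $\operatorname{sos}_d(u)=\operatorname{mom}_d(u)=u^*$ for all large $d$.*

*(iii) If the game is non-absentminded, then for the vertex system $\operatorname{sos}_d(u)=\operatorname{mom}_d(u)=u^*$ for all $d\ge\ell$.*

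This contains the main theorem of [ZSV], their Theorem 4.1. There, (ii) is stated for generic $u$, and (iii) for the moment value at $d=\ell+1$.

Two conventions in [ZSV] make no difference. Adding a redundant ball constraint only enlarges $Q_d$. Truncating the localizing matrices at a common lower order shifts $d$ by at most a constant in (i) and (ii), and (iii) has no localizing matrices.

## 2. Earlier proofs and what is new

**Part (i)** is Lasserre's consequence [Las] of Putinar's theorem [Put], and [ZSV] cite it. Putinar's proof uses the spectral theorem. The elementary proofs of Schweighofer [Sch] and Averkov [Ave] use Pólya's theorem and an approximation step. Recent quantitative proofs such as [HVZ] rely on effective certificates on the cube.

The shortest earlier self-contained proof I know is Marshall's [Mar, Theorems 5.2.5 and 5.4.4]. Its steps are laid out in [Cim, §2]:

1. Bounded elements form a ring.
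2. Zorn's lemma gives a maximal proper quadratic module $M$.
3. This module satisfies $M\cup-M=A$.
4. Dedekind cuts then define a map $A\to\mathbb R$, which is shown to be additive and multiplicative.
5. A descent identity removes a sum-of-squares multiplier.

Our proof keeps step 1 and a form of step 5, and drops steps 2–4. The new observation is that the multiplier in step 5 can be an arbitrary polynomial. The descent step then constructs the required point by itself, one coordinate at a time.

**Part (ii)** is deduced in [ZSV] from generic finiteness of the KKT set [NT] and finite convergence on finite varieties [Lau2]. The statement without genericity already follows from a theorem of Nie [Nie, Theorem 3.3], which builds on [NDS, DNP]. Nie's proof uses finiteness of the set of critical values, primary decomposition, the Krivine–Stengle Positivstellensatz, Putinar's theorem and the Nullstellensatz. It builds three kinds of local certificate and glues them together.

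We keep two ideas from that line of work: critical values are finite in number, and square roots can be taken modulo an ideal. The new step is identity (3), which turns one fixed inexact certificate into arbitrarily accurate ones of bounded degree. It replaces the decomposition, the Krivine–Stengle theorem, the case analysis and the gluing.

**Part (iii)** is proved in [ZSV] by a rank-stabilization lemma and the flat extension theorem [CF]. We instead square indicator polynomials, as is classical for 0/1 programs (see [Lau1]). I claim no novelty for that technique.

The contribution is therefore the proof, chiefly Lemmas 2 and 5 and the way they are used. To my knowledge these arguments are new. We use three textbook facts; see [Lang] for the first two.

* **(F1)** An ideal disjoint from a multiplicative set lies in a prime ideal disjoint from that set.
* **(F2)** If $F\supseteq\mathbb R$ is a finitely generated field extension and $y\in F$ is transcendental over $\mathbb R$, then some $\mathbb R$-linear derivation $D:F\to F$ has $Dy=1$. (Complete $y$ to a transcendence basis and extend $\partial/\partial y$ by implicit differentiation.)
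* **(F3)** Hermite interpolation: let $P$ be a univariate polynomial of degree $n\ge1$, and let $\varphi$ be holomorphic near its roots. Exactly one polynomial of degree less than $n$ agrees with $\varphi$ at these roots, counted with multiplicity.

## 3. Proof of (i)

A *quadratic module* is a set $M\subseteq A$ that contains $1$ and is closed under addition and under multiplication by squares. Each $Q$ above is one. Write $f\preceq g$ when $g-f\in M$.

Call $M$ *proper* if $-1\notin M$, or equivalently if it contains no negative constant. Call it *Archimedean* if every $f\in A$ satisfies $-N\preceq f\preceq N$ for some real $N>0$. If $M$ has both properties, then
$$\rho_M(f)=\inf\{t\in\mathbb R:\ f\preceq t\}$$
is finite, because $-N\preceq f\preceq t$ forces $t\ge-N$.

**Lemma 1** (standard). *If a system includes the plain constraints, then $Q$ is Archimedean.*

*Proof.* The polynomials $f$ with $-N\preceq f\preceq N$ for some $N>0$ form a vector space. It contains $1$. It contains each variable, since $1-x_{ja}=\sum_{b\ne a}x_{jb}-h_j\in Q$. It is closed under squaring, since
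$$2N(N^2-f^2)=(N+f)^2(N-f)+(N-f)^2(N+f).$$
As $4fg=(f+g)^2-(f-g)^2$, it is closed under products, so it is all of $A$. ∎

The next lemma says that a polynomial can consistently be set equal to its best provable upper bound.

**Lemma 2.** *Let $M$ be a proper Archimedean quadratic module, let $f\in A$, and put $g=\rho_M(f)-f$. Then $M+gA$ is also a proper Archimedean quadratic module.*

*Proof.* Only properness needs an argument. If it fails, then $1\preceq pg$ for some $p\in A$, where $\preceq$ refers to $M$. Choose $N$ with $p^2g-2p\preceq N$ and $p^2\preceq N$. For every $\varepsilon>0$ we have $g+\varepsilon\in M$, and so
$$\begin{aligned}0\ \preceq\ (1-\varepsilon p)^2(g+\varepsilon)&=g+\varepsilon(1-2pg)+\varepsilon^2(p^2g-2p)+\varepsilon^3p^2\\ &\preceq\ g-\varepsilon+N\varepsilon^2+N\varepsilon^3.\end{aligned}\tag{2}$$
For small $\varepsilon$ this gives $f\preceq t$ with $t<\rho_M(f)$, a contradiction. ∎

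**Proposition 3** (Putinar, Lasserre). *Let a system include the plain constraints. If $K$ is empty, then $-1\in Q$. Otherwise $\operatorname{sos}_d(f)$ and $\operatorname{mom}_d(f)$ tend to $\max_Kf$ for every $f\in A$.*

*Proof.* If $-1\in Q$, then $K$ is empty and we are done. So let $Q$ be proper. Apply Lemma 2 to $f$, and then to each variable in turn, always in the module just obtained. The result is a proper module $M\supseteq Q$ that contains $\pm(\rho_Q(f)-f)$ and all the ideals $(z_{ja}-x_{ja})A$, for some real numbers $z_{ja}$.

For any $q\in M$, the polynomial $q(z)-q$ lies in the sum of these ideals. Hence the constant $q(z)$ lies in $M$, and so $q(z)\ge0$. In particular $z\in K$ and $f(z)=\rho_Q(f)$. Since $\operatorname{sos}_d(f)$ decreases to $\rho_Q(f)$, the claim follows from (1). ∎

Taking the plain system and $f=u$ proves (i). The simplices entered only through Lemma 1, so the argument proves Putinar's theorem for every Archimedean system.

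## 4. Proof of (ii)

Call $f$ *algebraic modulo $I$* if $P(f)\in I$ for some nonzero $P\in\mathbb R[t]$. The first lemma is the usual algebraic form of Sard's theorem.

**Lemma 4.** *For the KKT system, $u$ is algebraic modulo $I$.*

*Proof.* Suppose not. By (F1), some prime ideal $\mathfrak p\supseteq I$ avoids $\{P(u):P\ne0\}$. So $u$ is transcendental over $\mathbb R$ in the fraction field $F$ of $A/\mathfrak p$. By (F2), some derivation $D$ of $F$ has $Du=1$.

In $F$, one of $x_{ja}$ and $\lambda_{ja}$ is zero, so $\lambda_{ja}Dx_{ja}=0$. Also $\sum_aDx_{ja}=Dh_j=0$. The chain rule now gives the contradiction
$$1=Du=\sum_{j,a}(w_j-\lambda_{ja})\,Dx_{ja}=0.\qquad∎$$

**Lemma 5.** *For any system, suppose that $\operatorname{sos}_d(f)\to c\in\mathbb R$ and that $f$ is algebraic modulo $I$. Then $\operatorname{sos}_d(f)=c$ for all large $d$.*

*Proof.* Put $g=c-f$, and take $P\in\mathbb R[t]$ of degree $n\ge1$ with $P(g)\in I$. Fix $\delta>0$ so that $P$ has no root in $[-\delta,0)$. By hypothesis, $g+\delta\in Q$.

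Let $0<\varepsilon<\delta$. The principal square root
$$\varphi(t)=\sqrt{\frac{t+\varepsilon}{t+\delta}}$$
is holomorphic on $\mathbb C\setminus[-\delta,-\varepsilon]$, which contains every root of $P$. Let $s$ be its interpolant from (F3). Since $\varphi(\bar t)=\overline{\varphi(t)}$, uniqueness shows that $s$ has real coefficients.

The polynomial $t+\varepsilon-s^2(t+\delta)=(t+\delta)(\varphi+s)(\varphi-s)$ vanishes at the roots of $P$ with at least their multiplicities. It has degree less than $2n$, so it equals $rP$ for some $r\in\mathbb R[t]$ of degree less than $n$. Substituting $t=g$ gives
$$g+\varepsilon=s(g)^2\,(g+\delta)+r(g)\,P(g),\qquad \deg r,\ \deg s<n.\tag{3}$$

Fix one representation of $g+\delta$ in $Q$ and one of $P(g)$ in $I$, and insert them into (3). Only $r$ and $s$ depend on $\varepsilon$, and their degrees are bounded. So $g+\varepsilon\in Q_d$ for a $d$ that does not depend on $\varepsilon$. Thus $\operatorname{sos}_d(f)\le c$, and monotonicity finishes the proof. ∎

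A maximizer of $u$ on $S$ satisfies the KKT system, because in each block it puts weight only on actions with the largest partial derivative. So the KKT hierarchy converges to $u^*$ by Proposition 3. Lemmas 4 and 5, together with (1), prove (ii).

## 5. Proof of (iii)

A pure strategy $v$ picks an action $v_j$ in each block. Identify it with a vertex of $S$, and put $x^v=\prod_jx_{jv_j}$.

Multiply each monomial of $u^*-u$ by $\sum_ax_{ja}=1+h_j$ for every block $j$ that it misses. This produces a linear combination of the $x^v$. Then replace the factors of each $x^v$ by their squares, one at a time. We obtain
$$u^*-u\ \equiv\ \sum_vc_v\,x^v\ \equiv\ \sum_vc_v\,(x^v)^2.\tag{4}$$
The first step adds multiples of the $h_j$, of degree at most $\ell$. The second adds multiples of the $x_{ja}^2-x_{ja}$, of degree at most $2\ell$.

Evaluating at the vertex $v$ gives $c_v=u^*-u(v)\ge0$. Hence $u^*-u\in Q_\ell$.

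Evaluating the first congruence at a maximizer $z\in S$ gives $\sum_vc_vz^v=0$. The $z^v$ are nonnegative and sum to $1$, so some $c_v$ is zero. Thus a vertex attains $u^*$, and (1) proves (iii).

This completes the proof of Theorem A. ∎

**Remark: the level $\ell$ is optimal** (compare [KLM]). Take $\ell\ge2$, two actions per block, and $u=-x^o$ for one vertex $o$. Then $u^*=0$. Put $N=2^\ell-1$.

If $\deg q<\ell$, each monomial of $q$ misses a block, so the alternating sum of $q$ over the vertices is zero. By Cauchy–Schwarz, $q(o)^2\le N\sum_{v\ne o}q(v)^2$. Hence
$$L(f)=\frac{N\sum_{v\ne o}f(v)-f(o)}{N^2-1}$$
is admissible at order $\ell-1$, and $L(u)>0$.

## 6. Complement: several players

This section is not needed for Theorem A. It treats the multi-player companion, [ZSV, Theorem 5.1].

Now each block belongs to a player $i$, and its KKT constraints are formed with that player's utility $u_i$. A deviation of player $i$ to a strategy $v$ has *gain*
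$$\gamma_{i,v}(x)=u_i(v,x_{-i})-u_i(x).$$
The Nash equilibria are the points of $S$ where no gain is positive. The procedure of [NT, ZSV] repeats three steps.

* **Select** minimizes a fixed quadratic $\theta$ subject to the joint KKT system and the cuts found so far.
* **Verify** maximizes each player's gain at the selected point.
* **Cut** adds $\gamma_{i,v}\le0$ for a best deviation $v$ of each player who can gain.

The loop stops when Select is infeasible or nobody can gain. Statements about the loop assume that each subproblem is solved to optimality.

Let each $u_i$ range over the span of a fixed finite set of monomials that includes player $i$'s own variables. Examples are all polynomials up to a given positive degree, and all polynomials affine in each block. *Generic* means that the coefficient vector $c$ lies outside a proper algebraic subset. This is genericity of coefficients, as in the result of [NT] on which [ZSV] rely.

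**Theorem B.**

*(a) Each Select hierarchy converges to the value of its problem, or certifies infeasibility at a finite order. Each Verify hierarchy in KKT form is exact at a finite order. If there is no equilibrium, the loop stops with a certificate of this. Otherwise it stops at an equilibrium, or it produces a sequence all of whose limit points are equilibria.*

*(b) For generic utilities, each Select hierarchy is exact at a finite order, and the loop stops.*

*(c) In a non-absentminded game, the single Select problem with the cuts of all pure deviations has exactly the equilibria as its feasible set. Its hierarchy converges as in (a) and (b).*

*Proof.* (a) The claims about the hierarchies are Proposition 3 and Theorem A(ii). Equilibria satisfy the KKT system and every cut, so any answer on stopping is correct.

The gains have a common Lipschitz constant $\Lambda$ on $S$, so $G=\max_{i,v}\gamma_{i,v}$ is continuous. Suppose $z'$ is selected later than $z$. Then $z'$ satisfies a cut $\gamma\le0$ with $\gamma(z)=G(z)$, so
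$$G(z)\le\gamma(z)-\gamma(z')\le\Lambda\|z-z'\|.$$
Hence every limit point of an infinite run has $G\le0$ and is an equilibrium. Since $S$ is compact, the run is finite if there is no equilibrium.

(b) Treat the entries of $c$, say $k$ of them, as indeterminates. We claim that for each variable $y$ among the $x_{ja}$, the KKT ideal in $\mathbb R[c,x]$ contains a nonzero polynomial $P_y(c,y)$.

If not, (F1) gives a field $F$, generated over $\mathbb R$ by $c$ and $x$, in which the KKT equations hold and the $k+1$ elements $c,y$ are algebraically independent. In each block $j$, owned by player $i$, choose $b$ with $x_{jb}\ne0$ in $F$. Delete one generator for each action:

* Delete $x_{jb}$, which is recovered from $h_j=0$.
* If $a\ne b$ and $x_{ja}=0$, delete $x_{ja}$.
* If $a\ne b$ and $x_{ja}\ne0$, delete the coefficient of the monomial $x_{ja}$ in $u_i$. It is recovered from $\partial_{ja}u_i=\partial_{jb}u_i$, an equation that involves no other deleted coefficient.

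So $k$ elements generate $F$, a contradiction. This proves the claim.

Now take a real vector $c$ at which no $P_y$ has vanishing leading coefficient in $y$. Every variable is then algebraic modulo $I$, so $A/I$ is finite-dimensional. Thus $-\theta$ is algebraic modulo $I$, and Lemma 5 applies to every feasible Select problem. There are also only finitely many KKT points, and none is selected twice.

(c) By Section 5, each player has a pure best response to every profile. So the pure cuts characterize the equilibria. The arguments for Select in (a) and (b) apply to any finite set of cuts. ∎

**Remark: generic leaf payoffs.** One might instead read "generic" as referring to the leaf payoffs of a fixed tree (compare [ZSV, Appendix D]). Theorem A holds on either reading. Theorem B(b) does not, as the following game shows.

Player 1 meets one information set up to three times and continues with probability $p$. Leaving at the first visit pays her $0$. Leaving at the second visit, or never leaving, pays $-1$. If she leaves at the third visit, player 2 moves and gives her $4$ with probability $q$, and $0$ otherwise. For $0<p<1$,
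$$u_1=p^2(1-p)\bigl(4q-\psi(p)\bigr),\qquad \psi(p)=\frac1p+\frac p{1-p}.$$
The function $\psi$ has its unique minimum $3$ at $p=1/2$.

Every $(0,q)$ is a KKT point, and it is an equilibrium exactly when $q\le3/4$. All other KKT points have $p$ bounded away from $0$. So for $\theta$ near $Cp^2+(2-q)^2$ with $C$ large, Select returns $(0,q)$ with the largest $q$ not yet cut.

If $q>3/4$, a best deviation $v$ lies in $(0,1)$. It differs from $1/2$, because $\partial_pu_1(1/2,q)=q-3/4\ne0$. On the segment $p=0$ its cut reads $4q\le\psi(v)$, and $\psi(v)>3$. The next selected point therefore again has $q>3/4$, and the loop never stops. The same reasoning applies to all nearby payoffs, with the minimizer $1/2$ and the threshold $3/4$ slightly moved.
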